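\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[RIGID-ANALYTIC LOG SURFACES]
{Minimal models and abundance for rigid-analytic log surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We extend the minimal model program and the abundance theorem for log surfaces in positive characteristic from projective surfaces to proper rigid-analytic surfaces. The abundance theorem requires no hypothesis on the algebraic dimension, on the reduction, or on the singularities beyond normality and the $\R$-Cartier condition. Unlike the complex-analytic case, it has no exceptions of Inoue type.
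\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, complete for a non-trivial non-archimedean absolute value. By a \emph{surface} we mean a connected normal proper rigid-analytic space of dimension two over $k$. Tanaka \cite{T1} proved the minimal model program and the abundance theorem for projective log surfaces in characteristic $p$ that are $\Q$-factorial or log canonical. Our purpose is to remove the assumption that the surface is algebraic.

A non-algebraic surface may contain no curve, and its canonical sheaf may have no meromorphic section. So nefness cannot be tested on curves alone. We call $L\in\Pic(X)\otimes\R$ \emph{nef} if
\begin{enumerate}
\item[(N1)] $L\cdot C\geq0$ for every curve $C$,
\item[(N2)] $L^2\geq0$, and
\item[(N3)] $-L$ is not the class of a non-zero effective $\R$-divisor.
\end{enumerate}
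On a projective surface this is the usual notion. The three conditions hold if $L$ is semi-ample, and also if $L$ has a nef formal model (Proposition~\ref{model}). Our main results are the following two theorems.

\begin{thm}[Minimal model program]\label{0mmp}
Let $X$ be a surface and let $\Delta$ be an $\R$-divisor with coefficients in $[0,1]$. Assume one of the following:
\begin{enumerate}
\item[(QF)] $X$ is $\Q$-factorial.
\item[(LC)] $(X,\Delta)$ is log canonical.
\end{enumerate}
Then there is a sequence
$$(X,\Delta)=(X_0,\Delta_0)\to(X_1,\Delta_1)\to\cdots\to(X_s,\Delta_s)$$
of pairs satisfying the same assumption, in which each arrow contracts one irreducible curve $C_i$ with $C_i^2<0$ and $(K_{X_i}+\Delta_i)\cdot C_i<0$. For $L=K_{X_s}+\Delta_s$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $L$ is semi-ample.
\item[(b)] $X_s$ is projective and $(X_s,\Delta_s)$ is a Mori fiber space.
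\item[(c)] $X$ has algebraic dimension at most one, and $L$ satisfies {\rm(N1)} but violates {\rm(N2)} or {\rm(N3)}.
\end{enumerate}
Case {\rm(a)} occurs if and only if the class $K_X+\Delta$ is effective.
\end{thm}

\begin{thm}[Abundance theorem]\label{0abundance}
Let $X$ be a surface and let $\Delta$ be an $\R$-divisor with coefficients in $[0,1]$ such that $K_X+\Delta$ is $\R$-Cartier. Then $K_X+\Delta$ is semi-ample if and only if it is nef.
\end{thm}

Any algebraically closed field of characteristic $p$ embeds in some $k$ as above. Hence Theorem~\ref{0abundance} contains the cases (QF) and (LC) of \cite[Theorem~1.2]{T1}, as well as the absolute case in characteristic $p$ of the theorem of Enokizono and Moriyama \cite{EM}. Condition (N3) cannot be dropped (Example~\ref{hopf}). It becomes unnecessary, together with (N2), under the non-archimedean analogue of the K\"ahler condition.

\begin{cor}\label{0kahler}
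In Theorem~\ref{0abundance}, suppose that $X$ has a formal model with projective special fiber. If $(K_X+\Delta)\cdot C\geq0$ for every curve $C$, then $K_X+\Delta$ is semi-ample.
\end{cor}

The complex analogue of Theorem~\ref{0abundance} is false. An Inoue surface \cite{Inoue} contains no curve and has $K^2=0$, so its canonical class satisfies (N1)--(N3), yet all its plurigenera vanish. In characteristic $p$ this cannot happen.

\begin{cor}\label{0inoue}
If a smooth surface $X$ contains no curve and $K_X^2=0$, then $K_X$ is torsion.
\end{cor}

The main new ingredient is the following theorem, which we prove with Frobenius and Witt vectors and without any classification.

\begin{thm}[Non-vanishing theorem]\label{0nonv}
Let $X$ be a surface such that $K_X$ is $\Q$-Cartier and numerically trivial. Then $\omega_X^{[m]}$ has a non-zero meromorphic section for some $m>0$.
\end{thm}

We do not treat base fields of characteristic zero, and we do not classify the surfaces in case (c) of Theorem~\ref{0mmp}.

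\subsection{Overview of related literature}

\subsubsection{Log surfaces}
Abundance for smooth projective log surfaces is due to Fujita \cite{Fujita}. The $\Q$-factorial theory was developed by Fujino \cite{Fujino1} in characteristic zero and by Tanaka \cite{T1} in characteristic $p$. For excellent bases and imperfect fields, see \cite{T2} and \cite{T3}. Enokizono and Moriyama \cite{EM} proved abundance for algebraic log surfaces that need be neither $\Q$-factorial nor log canonical. Moriyama \cite{Moriyama}, extending examples of Sakai, showed that the minimal model program fails in that generality. Thus some hypothesis such as (QF) or (LC) is needed in Theorem~\ref{0mmp}. Over $\mathbb C$, Fujino \cite{Fujino2} treated log surfaces in Fujiki's class $\mathcal C$, and Corollary~\ref{0kahler} is the counterpart of his abundance theorem.

\subsubsection{Rigid-analytic surfaces}
The study of proper rigid surfaces was begun by Ueno \cite{Ueno}. Mitsui \cite{M1,M2,M3} constructed relatively minimal regular models in every characteristic, and classified regular surfaces of algebraic dimension one and two. Our Proposition~\ref{aone} is close to his canonical bundle formula. The essential new case of Theorem~\ref{0abundance} is algebraic dimension zero. Projective reduction as a substitute for the K\"ahler condition comes from Li \cite{Li}.

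\subsubsection{Methods}
The relation between Witt vectors and one-forms is due to Serre \cite{Serre}, and the twisted Witt sheaves of Section~4 are those of \cite{T4}. Elements in the kernel of Frobenius on $H^1$ give twisted one-forms, as in \cite{Raynaud}. Our treatment of curves of canonical type follows \cite{Mumford}, \cite{Masek}, \cite{Totaro} and \cite[Theorem~3.34]{T1}. The contraction theorem adapts Grauert's criterion \cite{Grauert}.

\subsection{Overview of contents}
Section~2 fixes notation and recalls known results. In Section~3 we contract negative definite curves and run the minimal model program. In Section~4 we prove Theorem~\ref{0nonv}. In Section~5 we prove Theorem~\ref{0abundance}, taking the algebraic dimensions two, one and zero in turn, and we complete the proof of Theorem~\ref{0mmp}. Section~6 discusses nefness and proves the two corollaries.

\section{Notation and known results}

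\subsection{Notation}
A \emph{curve} on a surface is a reduced closed analytic subset of pure dimension one. Curves are projective. The algebraic dimension $a(X)$ is the transcendence degree of the field of meromorphic functions.

Let $\Cl(X)$ be the group of reflexive sheaves of rank one, written additively. The class $K_X$ is that of $\omega_X=(\Omega_X^2)^{**}$, and $\omega_X^{[m]}$ denotes a reflexive power. An element of $\Cl(X)$ is the class of a divisor exactly when it has a non-zero meromorphic section. We say that $X$ is \emph{$\Q$-factorial} if $\Cl(X)/\Pic(X)$ is torsion.

A class in $\Cl(X)\otimes\R$ is \emph{$\R$-Cartier} if it lies in $\Pic(X)\otimes\R$. It is \emph{effective} if it is the class of an effective $\R$-divisor, possibly zero. It is \emph{semi-ample} if it is a non-negative combination of globally generated line bundles. By linear algebra, an effective rational class is represented by an effective $\Q$-divisor. In particular a non-zero effective $\R$-divisor has non-zero class, since global functions on $X$ are constant.

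Let $f:Y\to X$ be a resolution. As usual we define $\Delta_Y$ by requiring that $f_*\Delta_Y=\Delta$ and that $K_Y+\Delta_Y$ have degree zero on the exceptional curves. If $K_X+\Delta$ is $\R$-Cartier, then $K_Y+\Delta_Y=f^*(K_X+\Delta)$. If moreover $\Delta_Y\leq1$ for every $f$, the pair is \emph{log canonical}. If $\Delta\geq0$ and $f$ is the minimal resolution, then $\Delta_Y\geq0$. Intersection numbers on $X$ are computed on $Y$ by Mumford's pull-back.

A \emph{boundary} is an $\R$-divisor with coefficients in $[0,1]$. For an effective divisor $\Delta$, we write $N(\Delta)$ for the union of the components with coefficient greater than one.

\subsection{Known results}

\subsubsection{Rigid surfaces}
We use finiteness of coherent cohomology, Stein factorization, formal functions, GAGA and formal models; see \cite{Bosch} and \cite{Conrad}. Minimal resolutions exist, as for excellent two-dimensional schemes. On a smooth surface $Y$, Serre duality holds \cite{vdP}. Line bundles have intersection numbers, which can be computed on the special fiber of a formal model, and
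$$\chi(Y,L)=\chi(Y,\cO_Y)+\tfrac12L\cdot(L-K_Y).$$
We write $L\equiv0$ if $L\cdot M=0$ for all line bundles $M$. A smooth surface $Y$ is projective if and only if $a(Y)=2$. For these facts see \cite{Ueno}, \cite{M1} and \cite{M3}.

A \emph{null divisor} is a non-zero effective divisor $D\equiv0$ with connected support and coprime multiplicities.

\begin{lem}\label{nonproj}
Let $Y$ be a smooth surface that is not projective.
\begin{enumerate}
\item The intersection form is negative semi-definite. Hence $L^2=0$ implies $L\equiv0$.
\item If $a(Y)=1$, there is a morphism $\mu:Y\to B$ to a smooth projective curve with $\mu_*\cO_Y=\cO_B$, and every irreducible curve lies in a fiber.
\item Only finitely many irreducible curves have negative square. An irreducible curve $C$ with $K_Y\cdot C<0$ is a $(-1)$-curve.
\item An irreducible curve that meets a null divisor is one of its components. Every numerically trivial $\Q$-divisor is a combination of null divisors. A curve containing no component of a null divisor is negative definite.
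\end{enumerate}
\end{lem}

\begin{proof}
(1) If $L^2>0$, then Riemann--Roch gives an effective divisor of positive square. The number of sections of its multiples grows quadratically, so $a(Y)=2$.

(2) By (1), the moving part of a pencil has no base point, so the algebraic reduction is a morphism. Its fibers have square zero, hence are numerically trivial and meet no horizontal curve.

(3) The second assertion follows from (1) and adjunction. If $a(Y)=1$, the negative curves are components of the finitely many reducible fibers. If $a(Y)=0$, there are only finitely many irreducible curves, by the argument of \cite{Jouanolou}. Indeed, each $k$-linear relation among their classes in the finite-dimensional space $H^1(Y,\Omega_Y^1)$ gives a logarithmic one-form whose residues are the coefficients of the relation. But the meromorphic one-forms form a $k$-vector space of dimension at most two.

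(4) The first assertion is clear. Let $G=G^+-G^-\equiv0$, with $G^\pm$ effective and without common components. Then $(G^+)^2=G^+\cdot G^-\geq0$, so $G^+\equiv G^-\equiv0$. Each connected component of $G^\pm$ is therefore a multiple of a null divisor. Together with (1), this proves the other two assertions.
\end{proof}

\subsubsection{Projective surfaces and curves}
We use the following results. The numbers from \cite{T1} refer to the arXiv version.

\begin{fact}\label{known}
Let $Y$ be a normal projective surface over $k$.
\begin{enumerate}
\item If $Y$ is $\Q$-factorial, $\Delta$ is a boundary and $K_Y+\Delta$ is nef, then $K_Y+\Delta$ is semi-ample \cite[Theorem~1.2]{T1}.
\item A nef line bundle of Iitaka dimension one is semi-ample \cite[Theorem~4.1]{Fujita}.
\item A nef and big line bundle is semi-ample if it is torsion on the union of the curves on which it has degree zero \cite[Theorem~0.2]{Keel}.
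\item Let $Y$ be smooth, $\Delta\geq0$ and $H$ ample. Then $\overline{NE}(Y)$ is generated by its part on which $K_Y+\Delta+H\geq0$ and finitely many curves \cite[Theorem~3.13]{T1}.
\item Let $Y$ be smooth. Among the effective $\R$-divisors $\Delta$ with fixed support and coefficients at most a fixed integer, those with $K_Y+\Delta$ nef form a rational polytope \cite[Corollary~3.40 and the proof of Theorem~3.41]{T1}.
\end{enumerate}
\end{fact}

\begin{fact}\label{torsion}
Let $W\to W'$ be a surjective morphism of projective $k$-schemes with connected fibers, for instance $W'_{\rm red}\to W'$. A line bundle on $W'$ is torsion if its pull-back to $W$ is torsion.
\end{fact}

This follows from the Stein factorization and \cite[Lemma~1.4]{Keel}. It uses $p>0$.

\section{Minimal model program}

\subsection{Contraction theorem}
For $(-1)$-curves the next result is due to Ueno \cite{Ueno} and Mitsui \cite{M2}.

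\begin{thm}[Contraction theorem]\label{cont}
Let $E$ be a negative definite curve on a smooth surface $Y$. There is a morphism $g:Y\to X$ to a surface which contracts each connected component of $E$ to a point and is an isomorphism elsewhere. If a line bundle is torsion on $E$, then some positive multiple of it is pulled back from $X$. If $E$ is a $(-1)$-curve, then $X$ is smooth.
\end{thm}

\begin{proof}
Choose an effective divisor $Z$ with support $E$ such that $A=\cO_Z(-Z)$ is ample. After replacing $Z$ by a multiple, $A$ is generated by two sections $\sigma_0,\sigma_1$, and $H^1(Z,A^j)=0$ for all $j\geq1$. Let $Z_a\subset Z$ be the locus $|\sigma_a|\geq|\sigma_{1-a}|$.

Lift $\sigma_0$ and $\sigma_1$ on the members of a finite affinoid cover, subdivide according to which lift is larger, and shrink towards $E$. We obtain affinoids $U_i$ covering a neighborhood of $E$ and generators $f_i$ of $\cO_Y(-Z)$ on $U_i$ such that
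$$U_i\cap Z\subset Z_{a(i)},\qquad f_i|_Z=\sigma_{a(i)},\qquad |f_i/f_{i'}|=1\ \text{ on }U_i\cap U_{i'}.$$
We norm the \v Cech cochains of $\cO_Y(-jZ)$ and of $A^j$ by means of the trivializations $f_i^j$.

\setcounter{step}{0}
\begin{step}
There is a constant $c$, independent of $j\geq1$, such that each $1$-cocycle $u$ of $A^j$ is the coboundary of a cochain of norm at most $c\|u\|$.

The map $\psi=(\sigma_0:\sigma_1):Z\to\mathbb P^1$ is finite and flat, and $\psi_*\cO_Z=\bigoplus\cO(d_\nu)$ with $d_\nu\geq-2$. For the cover $\{Z_0,Z_1\}$, the estimate is therefore the splitting of a Laurent series into two halves. On $Z_a$ the bundle $A^j$ is trivialized by $\sigma_a^j$. The functions $f_i/\sigma_a$ and their inverses are power-bounded on $U_i\cap Z_a$. Hence Tate's acyclicity theorem and the open mapping theorem, applied to $\cO_{Z_a}$, transfer the estimate to the cover $\{U_i\cap Z\}$ uniformly in $j$.
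\end{step}

\begin{step}
The sections $\sigma_0,\sigma_1$ lift to sections $g_0,g_1$ of $\cO_Y(-Z)$ on a neighborhood of $E$.

Lift $\sigma_a$ to a $0$-cochain $s_1$ of $\cO_Y(-Z)$. Its coboundary has values in $\cO_Y(-2Z)$. Lifting from $Z$ and dividing by $f_i$ change norms by bounded factors. So Step~1 gives, by induction, $0$-cochains $s_j$ of $\cO_Y(-jZ)$ such that the coboundary of $s_1+\cdots+s_j$ has values in $\cO_Y(-(j+1)Z)$, and such that $s_j$ and this coboundary have norm at most $c_1^j$ for a fixed $c_1$. The series $\sum s_j$ converges to the required section on $U=\bigcup_i\{|f_i|\leq\epsilon\}$ if $\epsilon<1/c_1$.
\end{step}

\begin{step}
Regard $G=(g_0,g_1)$ as a map $U\to\mathbb A^2$. For small $\epsilon$ we have $\max_a|g_a|=|f_i|$. Thus $G^{-1}(0)=E$, and the inverse image of a small closed polydisc is compact and lies in the interior of $U$. Since the Berkovich space of $Y$ has no boundary, $G$ is proper over that polydisc (see \cite{Temkin} for the comparison of the notions of properness). The Stein factorization of $G$ contracts the connected components of $E$. Its target has dimension two, because a fiber of a map onto a curve is not negative definite. After shrinking, it is an isomorphism outside $E$, and gluing gives $g:Y\to X$.

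If a line bundle is torsion on $E$, some multiple is trivial on $Z$ by Fact~\ref{torsion}. Since $H^1(Z,A^j)=0$ for $j\geq1$, the trivialization lifts to all thickenings $jZ$. By the theorem on formal functions, this multiple descends to $X$. The same theorem shows, as in Castelnuovo's criterion, that a $(-1)$-curve is contracted to a smooth point.\qedhere
\end{step}
\end{proof}

\subsection{Results on adjunction}

\begin{lem}\label{core}
Let $\Delta$ be an effective $\R$-divisor on a smooth surface $Y$. Let $W$ be a negative definite curve with $(K_Y+\Delta)\cdot C\leq0$ for every component $C$ of $W$. Then there is a possibly empty subcurve $Z\subset W$ with the following properties.
\begin{enumerate}
\item A line bundle of degree zero on every component of $W$ is torsion on $W$ if it is torsion on $Z$.
\item For each connected component $Z'$ of $Z$, either $Z'\subset N(\Delta)$, or $\Delta=Z'$ near $Z'$ and $\omega_{Z'}\simeq\cO_{Z'}$.
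\end{enumerate}
\end{lem}

\begin{proof}
Take $Z$ minimal with $h^1(\cO_Z)=h^1(\cO_W)$. The restriction $\Pic^0(W)\to\Pic^0(Z)$ is a surjection of algebraic groups of the same dimension. Its kernel is finite, and (1) follows.

Let $C$ be a component of $Z'$. The sections of $\omega_Z$ that vanish on $C$ form $H^0(\omega_{Z-C})$, which is a proper subspace by minimality. Hence $(K_Y+Z')\cdot C\geq0$, and so $(\Delta-Z')\cdot C\leq0$. Write $\Delta-Z'=G+H$, where $G$ is supported on $Z'$ and $H\geq0$ contains no component of $Z'$. Then $G\cdot C\leq0$ for all $C\subset Z'$. By the negativity lemma, either all coefficients of $G$ along $Z'$ are positive, or $G=0$.

In the first case $Z'\subset N(\Delta)$. In the second, $H$ is disjoint from $Z'$ and $\omega_{Z'}$ has degree zero on each component. A general section of $\omega_{Z'}$ is non-zero on every component, so it trivializes $\omega_{Z'}$.
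\end{proof}

\begin{dfn}
A pair $(Y,\Delta)$ is \emph{admissible} if $Y$ is a smooth surface, $\Delta$ is an effective $\Q$-divisor, and $K_Y+\Delta$ is torsion on $N(\Delta)$.
\end{dfn}

For example, if $\Delta$ is a rational boundary on $X$ and $K_X+\Delta$ is $\Q$-Cartier, then the minimal resolution $(Y,\Delta_Y)$ is admissible, because $N(\Delta_Y)$ is exceptional.

\begin{lem}\label{adm}
Let $(Y,\Delta)$ be admissible and put $L=K_Y+\Delta$.
\begin{enumerate}
\item If $W$ is a negative definite curve and $L$ has degree zero on its components, then $L$ is torsion on $W$.
\item If $\phi:Y\to S$ contracts a $(-1)$-curve $e$ with $L\cdot e=0$, then $(S,\phi_*\Delta)$ is admissible and $L=\phi^*(K_S+\phi_*\Delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from Lemma~\ref{core}. For (2), put $P=\phi(e)$ and $N_S=N(\phi_*\Delta)$. The coefficient of $e$ in $\Delta$ is $\mult_P\phi_*\Delta-1$. If it is at most one, then $\mult_PN_S\leq1$, and $N(\Delta)\to N_S$ is an isomorphism. Otherwise $\phi^{-1}(N_S)\subset N(\Delta)$, and we apply Fact~\ref{torsion} to $\phi^{-1}(N_S)\to N_S$.
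\end{proof}

\subsection{Running the program}

\begin{prop}\label{run}
Under the assumptions of Theorem~\ref{0mmp}, there is a sequence of contractions as stated there such that $L$ satisfies {\rm(N1)} or case {\rm(b)} holds.
\end{prop}

\begin{proof}
Let $f:Y\to X$ be the minimal resolution, with exceptional curve $E$.

\setcounter{step}{0}
\begin{step}
Let $C$ be an irreducible curve with $C^2<0$ and $(K_X+\Delta)\cdot C<0$, and let $C_Y$ be its proper transform. Then $W=E\cup C_Y$ is negative definite. Its contraction $Y\to X'$ induces a contraction $X\to X'$ of $C$. Let $\Delta'$ be the image of $\Delta$. We show that the assumption is preserved.

Assume (QF), and apply Lemma~\ref{core} to $\Delta_Y$ and $W$. The curve $C_Y$ is not contained in $N(\Delta_Y)$, and $K_Y+\Delta_Y$ is negative on it. Hence $Z\subset E$. Every class in $\Cl(X')\otimes\Q$ is the push-forward of some $M\in\Pic(Y)\otimes\Q$ of degree zero on the components of $W$. Since $X$ is $\Q$-factorial, $M=f^*f_*M$ is torsion on $E$, hence on $W$. By Theorem~\ref{cont}, $M$ descends to $X'$. So $X'$ is $\Q$-factorial.

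Assume (LC). The negativity lemma gives $\Delta'_V\leq\Delta_V\leq1$ on every resolution $V$ of $X$. It remains to see that $K_{X'}+\Delta'$ is $\R$-Cartier. On the minimal resolution $Y'$ of $X'$, the divisor $\Delta'_{Y'}$ is a boundary. It is a convex combination of rational boundaries $B$ such that $K_{Y'}+B$ has degree zero on the exceptional curves. Each $K_{Y'}+B$ descends to $X'$ by Lemma~\ref{adm}(1) and Theorem~\ref{cont}.
\end{step}

\begin{step}
Step~1 can be repeated only finitely often. Indeed, the proper transforms on $Y$ of the contracted curves form a negative definite configuration. Its size is bounded by $\rho(Y)$ if $Y$ is projective, and by Lemma~\ref{nonproj}(3) otherwise.
\end{step}

\begin{step}
We may now assume that $L=K_X+\Delta$ is negative on some irreducible curve, and that every such curve has non-negative square. Then $Y$ is projective by Lemma~\ref{nonproj}(1).

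Let $V\subset N^1(Y)$ be the orthogonal complement of the components of $E$. The orthogonal projection maps $\overline{NE}(Y)$ onto the closed cone $\Gamma=V\cap\overline{NE}(Y)$. By Fact~\ref{known}(4), $\Gamma$ has an $L$-negative extremal ray spanned by $f^*C$ for an irreducible curve $C$.

If $C^2>0$, then $f^*C$ is interior to $\Gamma$, so $\dim V=1$. In this case put $H=-L$. If $C^2=0$, then $K_Y\cdot f^*C<0$. By Riemann--Roch and Fact~\ref{known}(2), $f^*C$ defines a fibration of $X$ over a curve, whose fibers are irreducible by extremality. In this case put $H=-L+nF$, where $F$ is a fiber and $n\gg0$.

In both cases $H$ is $\R$-Cartier and positive on $\Gamma\setminus\{0\}$. The pull-back of a nearby $\Q$-Cartier class is nef and big, is torsion on $E$, and is positive on all other curves. By Fact~\ref{known}(3), that class is ample on $X$. Thus (b) holds.\qedhere
\end{step}
\end{proof}

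\section{Non-vanishing theorem}

\subsection{Duality on normal surfaces}

\begin{lem}\label{duality}
Let $\cF$ be a reflexive sheaf of rank one on a surface $X$, and put $\cF'=\mathcal Hom(\cF,\omega_X)$. Then $h^2(\cF)=h^0(\cF')$ and $\chi(\cF)=\chi(\cF')$. Moreover $\chi(\cF\otimes N)=\chi(\cF)$ for every numerically trivial line bundle $N$.
\end{lem}

\begin{proof}
Let $f:Y\to X$ be a resolution, and let $Z$ be an effective exceptional divisor with $-Z$ relatively ample. Put $M=(f^*\cF)^{**}(-jZ)$ with $j\gg0$. Then $R^1f_*M=0$, the subsheaf $f_*M\subset\cF$ has finite colength $\ell$, and $f_*(K_Y-M)=\cF'$. Thus $H^2(X,\cF)=H^2(Y,M)$ is dual to $H^0(X,\cF')$, and $\chi(\cF)=\chi(M)+\ell$. The same formula for $\cF\otimes N$, together with Riemann--Roch, gives the last assertion.

By Grothendieck duality over the local rings of $X$, the stalks of $R^1f_*(K_Y-M)$ are those of
$$\mathcal Ext^1(f_*M,\omega_X)\simeq\mathcal Ext^2(\cF/f_*M,\omega_X).$$
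This sheaf has length $\ell$. Hence $\chi(\cF')=\chi(K_Y-M)+\ell=\chi(\cF)$.
\end{proof}

\subsection{Frobenius and pluricanonical sheaves}
Let $R$ be a field of characteristic $p$. Serre's map \cite{Serre}
$$s:W_n(R)\to\Omega_R^1,\qquad s(u_0,\dots,u_{n-1})=\sum_{i=0}^{n-1}u_i^{p^{n-1-i}-1}\,du_i,$$
is additive, and its kernel consists of the vectors all of whose entries are $p$-th powers. We apply this to the fraction field of a normal affinoid domain over $k$. Such a domain is finite over its subring of $p$-th powers, so its K\"ahler differentials coincide with its analytic differentials.

\begin{proof}[Proof of Theorem~\ref{0nonv}]
Suppose that no $\omega_X^{[m]}$ with $m\neq0$ has a non-zero meromorphic section. Choose $r>0$ such that $rK_X$ is Cartier, and put
$$\chi(m)=\chi(X,\omega_X^{[m]}),\qquad h(m)=h^1(X,\omega_X^{[m]}).$$
By Lemma~\ref{duality}, $\chi(m)=\chi(1-m)=\chi(m+r)$. Further, $H^0(\omega_X^{[m]})=0$ for $m\neq0$, $H^2(\omega_X^{[m]})=0$ for $m\neq1$, and $h^2(\omega_X)=1$. Therefore
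\begin{equation}\label{h}
h(1)=1-\chi(0),\qquad h(m)=-\chi(m)=h(1-m)\quad(m\neq0,1).
\end{equation}

\setcounter{step}{0}
\begin{step}
The sheaf $\Omega(m)=(\Omega_X^1\otimes\omega_X^{[m]})^{**}$ has non-zero sections for at most two values of $m$.

Let $\theta_1$ and $\theta_2$ be non-zero sections, for $m_1\neq m_2$. If $\theta_1\wedge\theta_2=0$, their ratio is a non-zero meromorphic section of $\omega_X^{[m_1-m_2]}$, which is excluded. So $\theta_1\wedge\theta_2$ is a non-zero section of $\omega_X^{[m_1+m_2+1]}$. This forces $m_1+m_2=-1$.
\end{step}

\begin{step}
For each $m\neq0$, we have $h(m)\leq h(p^nm)$ for all sufficiently large $n$.

Let $\mathcal W_n(m)$ be the sheaf of Witt vectors $(a_0,\dots,a_{n-1})$ over the graded algebra $\bigoplus_{j\in\mathbb Z}\omega_X^{[j]}$ with $a_i\in\omega_X^{[p^im]}$. The Witt polynomials are homogeneous, so this is a sheaf of $W_n(k)$-modules. There are exact sequences
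$$0\to\mathcal W_{n-1}(pm)\xrightarrow{\ V\ }\mathcal W_n(m)\to\omega_X^{[m]}\to0.$$
For $i\geq1$, the integer $p^im$ is neither $0$ nor $1$. Hence $\mathcal W_{n-1}(pm)$ has neither $H^0$ nor $H^2$. Also $H^0(\omega_X^{[m]})=0$. Since $k$ is perfect, induction gives
\begin{equation}\label{length}
\operatorname{length}H^1(X,\mathcal W_n(m))=\sum_{i=0}^{n-1}h(p^im).
\end{equation}

Raising each entry to the $p$-th power is an injective homomorphism $F:\mathcal W_n(m)\to\mathcal W_n(pm)$. We claim that its cokernel embeds in $\Omega(p^nm)$. Locally choose a non-zero section $\eta$ of $\omega_X$, and write a section of $\mathcal W_n(pm)$ as $a_i=u_i\eta^{p^{i+1}m}$ with $u_i$ meromorphic. Send it to
$$s(u_0,\dots,u_{n-1})\otimes\eta^{p^nm}.$$
This does not depend on $\eta$, because $p$-th powers have zero differential. It is regular on the smooth locus, where we may take $\eta$ to be a generator. So it is a section of $\Omega(p^nm)$. If it vanishes, then $a_i=b_i^p$ for meromorphic sections $b_i$ of $\omega_X^{[p^im]}$, and the $b_i$ are regular because $X$ is normal. This proves the claim.

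By Step~1, $H^0(\Omega(p^nm))=0$ for large $n$. For such $n$, the map
$$F:H^1(X,\mathcal W_n(m))\to H^1(X,\mathcal W_n(pm))$$
is injective. It is semi-linear for an automorphism of $W_n(k)$, so we may compare lengths. Applying \eqref{length} to $m$ and to $pm$ gives $h(m)\leq h(p^nm)$.
\end{step}

\begin{step}
Write $r=p^er'$ with $p\nmid r'$. Choose a large $n$ with $p^n\equiv1\pmod{r'}$, and then a large $n'\geq e$. The negative integer $p^{n'}(1-p^n)$ is divisible by $r$. By \eqref{h} and two applications of Step~2,
$$1-\chi(0)=h(1)\leq h(p^n)=h(1-p^n)\leq h\bigl(p^{n'}(1-p^n)\bigr)=-\chi(0).$$
This is a contradiction.\qedhere
\end{step}
\end{proof}

\section{Abundance theorem}

\subsection{Curves of canonical type}
Following \cite{Mumford}, a non-zero effective divisor $D$ on a smooth surface $Y$ is \emph{indecomposable of canonical type} if it has connected support and coprime multiplicities, and $K_Y\cdot C=D\cdot C=0$ for every component $C$. Then $\omega_D\simeq\cO_D$ \cite[Corollary~1, p.~333]{Mumford}. The proof takes place on the projective scheme $D$, so it applies here. By Zariski's lemma, a $\Q$-divisor supported on $D$ with degree zero on every component is a multiple of $D$.

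For projective $Y$, the next lemma is in \cite{Masek}. We give a proof that does not use projectivity.

\begin{lem}\label{move}
If $D$ is indecomposable of canonical type and $\cO_D(D)$ is torsion, then $\kappa(Y,D)\geq1$.
\end{lem}

\begin{proof}
We have $\chi(\cO_{nD})=0$ for all $n$. We first show that $h^1(\cO_{nD})$ is unbounded. Otherwise the surjections $H^1(\cO_{(n+1)D})\to H^1(\cO_{nD})$ are bijective for $n\geq n_0$. The kernel of $\Pic((n+1)D)\to\Pic(nD)$ is a quotient of a vector group, and it then has dimension zero, so it is trivial. By Fact~\ref{torsion}, some $\cO_Y(mD)$ is trivial on $n_0D$, hence on every $nD$. Its canonical section gives a function on $nD$ that generates the ideal of $mD$. The non-zero powers of this function are linearly independent. Thus $h^1(\cO_{nD})=h^0(\cO_{nD})\geq n/m$, a contradiction.

Now fix $n$ and take $m$ large and divisible. Then $\cO_Y(mD)$ is trivial on $nD$. By duality $H^2(Y,(m-n)D)=H^2(Y,mD)=0$. Hence
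$$h^0(Y,mD)=\chi(\cO_Y)+h^1(Y,mD)\geq\chi(\cO_Y)+h^1(\cO_{nD}),$$
and the right-hand side is unbounded in $n$.
\end{proof}

\begin{lem}\label{sign}
Let $(Y,\Delta)$ be admissible, and suppose that $K_Y+\Delta$ is the class of a $\Q$-divisor $G$. Let $D$ be indecomposable of canonical type, and assume that $G=aD$ and $\Delta=\delta D$ near $D$. If $a>0$, then $\kappa(Y,D)\geq1$.
\end{lem}

\begin{proof}
Since $\omega_D$ is trivial, in $\Pic(D)\otimes\Q$ we have
$$aD|_D=(K_Y+\Delta)|_D=(\delta-1)D|_D.$$
If $\delta\leq1$, then $a\neq\delta-1$, so $D|_D$ is torsion. If $\delta>1$, then $\Supp D\subset N(\Delta)$. The middle term then vanishes by admissibility and Fact~\ref{torsion}, and again $D|_D$ is torsion. Apply Lemma~\ref{move}.
\end{proof}

\subsection{Algebraic dimension two}
When $X$ is algebraic, this case is covered by \cite{EM}. A singular surface of algebraic dimension two need not be algebraic, so we argue on its resolution.

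\begin{prop}\label{atwo}
Let $(Y,\Delta)$ be admissible, with $Y$ projective and $N(\Delta)$ negative definite. If $L=K_Y+\Delta$ is nef, then it is semi-ample.
\end{prop}

\begin{proof}
If $L^2>0$, the curves of degree zero form a negative definite configuration, and we conclude by Lemma~\ref{adm}(1) and Fact~\ref{known}(3). So let $L^2=0$. Then $L\cdot K_Y=-L\cdot\Delta\leq0$. If this number is negative, Riemann--Roch gives $\kappa(L)=1$, and Fact~\ref{known}(2) applies. We may therefore assume that $L\cdot K_Y=L\cdot\Delta=0$.

\setcounter{step}{0}
\begin{step}
The class $L$ is effective.

This is clear if $\kappa(Y)\geq0$. If $Y=\mathbb P^2$, then $N(\Delta)$ is empty and Fact~\ref{known}(1) applies. Otherwise $Y$ is ruled over a curve $B$ of some genus $q$.

Suppose that $N(\Delta)$ lies in fibers. Then it contracts to rational singularities on a projective, hence $\Q$-factorial, surface \cite[Theorem~2.3]{Artin}. The image of $\Delta$ is a boundary, and Fact~\ref{known}(1) applies again.

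Suppose that some component $C$ of $N(\Delta)$ dominates $B$. If $L\equiv0$, then $L$ is pulled back from $B$, and it is torsion because $L|_C$ is. If $L\not\equiv0$, we argue as in \cite{Masek}. For $m$ large and divisible, $H^2(Y,mL-C)=0$ and $mL|_C$ is trivial. Hence $h^1(Y,mL)\geq h^1(\cO_C)\geq q$. Since $\chi(mL)=1-q$ and $h^2(Y,mL)=0$, we get $h^0(Y,mL)\geq1$.
\end{step}

\begin{step}
By Lemma~\ref{adm}(2), we may contract all $(-1)$-curves of $L$-degree zero. From now on we use only admissibility. Let $G\geq0$ represent $L$; we may assume that $G\neq0$. Let $aD$ be a connected component of $G$, where $D$ has coprime multiplicities.

Every component $C$ of $G$ has $G\cdot C=0$, so $C^2\leq0$. If $C^2<0$, then $K_Y\cdot C\geq0$, since $C$ is not a $(-1)$-curve. If $C^2=0$, then $C$ is numerically proportional to $L$, so $K_Y\cdot C=0$. From $K_Y\cdot G=0$ we conclude that $K_Y\cdot C=0$ for all $C$. Thus $D$ is indecomposable of canonical type.

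Each component of $\Delta$ has $L$-degree zero, so it lies in $D$ or is disjoint from $D$. Also $\Delta\cdot C=0$ for $C\subset D$. Hence $\Delta=\delta D$ near $D$. Lemma~\ref{sign} gives $\kappa(L)=1$, and Fact~\ref{known}(2) finishes the proof.\qedhere
\end{step}
\end{proof}

\subsection{Algebraic dimension one}

\begin{prop}\label{aone}
Let $Y$ be smooth with $a(Y)=1$, and let $\mu:Y\to B$ be as in Lemma~\ref{nonproj}. Let $\Delta$ be an effective $\Q$-divisor with $L=K_Y+\Delta\equiv0$. Then $L=\mu^*A$ for a unique $A\in\Pic(B)\otimes\Q$. If $\deg A\geq0$, then $L$ is semi-ample.
\end{prop}

\begin{proof}
Since $\mu_*\cO_Y=\cO_B$, the map $\mu$ does not factor through the Frobenius of $B$. So it is generically smooth. Its non-smooth locus contains no horizontal curve, hence almost all fibers are smooth. They have genus one, because they are numerically trivial. Thus $\lambda=\mu_*\omega_{Y/B}$ is a line bundle, and $K_Y-\mu^*(K_B+\lambda)$ is the class of an effective vertical divisor. Zariski's lemma now gives $L=\mu^*A$, and $A$ is unique by the projection formula.

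There is nothing more to prove if $\deg A>0$ or $B=\mathbb P^1$. Otherwise $K_B$ is effective, and it suffices to show that $\lambda^{12}$ has a non-zero section. For then $L$ is effective, so $A$ is effective of degree zero, hence torsion.

Over the locus where $\mu$ is smooth, the discriminant of the Jacobian is a nowhere vanishing section of $\lambda^{12}$. Let $b$ be one of the remaining points. Over a small disc around $b$, local curves transversal to the components of the fiber define a relatively ample divisor. So $\mu$ is algebraic there \cite{Conrad}, and we obtain a regular proper curve $\mathcal C$ over a discrete valuation ring. Let $J$ be the N\'eron model of the Jacobian of its generic fiber. The canonical isomorphism on the generic fiber extends to a homomorphism $H^1(\mathcal C,\cO)\to\operatorname{Lie}J$ \cite[Theorem~3.1]{LLR}. Dually, the invariant differentials of $J$ lie in $\lambda$. Since the minimal discriminant is integral, our section is regular at $b$.
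\end{proof}

\subsection{Algebraic dimension zero}

\begin{thm}\label{azero}
Let $(Y,\Delta)$ be admissible, with $a(Y)=0$ and $L=K_Y+\Delta\equiv0$. Then $-L$ is effective.
\end{thm}

\begin{proof}
Contracting a $(-1)$-curve increases $K_Y^2$, which remains non-positive. By Lemma~\ref{adm}(2), we may therefore assume that $Y$ has no $(-1)$-curve.

Let $D$ be a null divisor. By Lemma~\ref{nonproj}(3), $K_Y\cdot C\geq0$ for its components $C$, and $K_Y\cdot D=0$. So $D$ is indecomposable of canonical type, and $\Delta\cdot C=0$ for each $C\subset D$. By Lemma~\ref{nonproj}(4), $\Delta$ is a multiple of $D$ near $D$. Hence $\Delta=\Delta_0+\Delta_1$, where $\Delta_0$ is a combination of null divisors, and $\Supp\Delta_1$ is negative definite and disjoint from $\Delta_0$.

The class $K_Y+\Delta_1$ is numerically trivial. On $\Supp\Delta_1$ it agrees with $L$, so it is torsion there by Lemma~\ref{adm}(1). Let $g:Y\to X$ be the contraction of $\Supp\Delta_1$. By Theorem~\ref{cont}, $K_X$ is $\Q$-Cartier and $g^*K_X=K_Y+\Delta_1\equiv0$. By Theorem~\ref{0nonv}, a positive multiple of $K_X$, and hence of $K_Y$, has a non-zero meromorphic section.

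Thus $L$ is the class of a numerically trivial $\Q$-divisor. By Lemma~\ref{nonproj}(4), this divisor is $\sum a_iD_i$ with disjoint null divisors $D_i$. If some $a_i$ were positive, Lemma~\ref{sign} would give $\kappa(Y,D_i)\geq1$, contrary to $a(Y)=0$. So all $a_i\leq0$.
\end{proof}

\subsection{Abundance theorem for $\R$-divisors}

\begin{proof}[Proof of Theorem~\ref{0abundance}]
A semi-ample class satisfies (N1) and (N2). It also satisfies (N3), because it is effective and a non-zero effective divisor has non-zero class.

Conversely, assume that $K_X+\Delta$ is nef. Let $f:Y\to X$ be the minimal resolution, and put $L=K_Y+\Delta_Y$. Then $L$ is nef. Indeed, if $-L$ is the class of $G\geq0$, then $f_*G=0$ by (N3) on $X$. So $G$ is exceptional and $G^2=-L\cdot G=0$, which gives $G=0$.

Let $\mathcal P$ be the set of boundaries $\Delta'$ supported on $\Supp\Delta$ for which $K_X+\Delta'$ is $\R$-Cartier. It is a rational polytope, and $\Delta'\mapsto\Delta'_Y$ is an affine map defined over $\Q$. Put $L'=K_Y+\Delta'_Y$. At a rational point of $\mathcal P$, the pair $(Y,\Delta'_Y)$ is admissible and $N(\Delta'_Y)$ is negative definite. Moreover $K_X+\Delta'$ is semi-ample if $L'$ is.

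If $a(Y)=2$, then by Fact~\ref{known}(5) the points where $L'$ is nef form a rational polytope containing $\Delta$. Proposition~\ref{atwo} applies to its vertices.

If $a(Y)\leq1$, then $L\equiv0$ by (N2) and Lemma~\ref{nonproj}(1). The condition $L'\equiv0$ is given by rational linear equations. So it defines a rational polytope $\mathcal P_0$ containing $\Delta$.

Suppose that $a(Y)=1$. By Proposition~\ref{aone}, $L'=\mu^*A'$ on $\mathcal P_0$, and $\deg A'$ is a rational affine function. It is non-negative at $\Delta$ by (N3). Hence $\Delta$ is a convex combination of rational points with $\deg A'\geq0$, and $L'$ is semi-ample at those points.

Suppose that $a(Y)=0$. By Theorem~\ref{azero}, $-L'$ is effective at the vertices of $\mathcal P_0$, so $-L$ is effective. By (N3) we get $L=0$, and hence $K_X+\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{0mmp}]
Apply Proposition~\ref{run}, and assume that $L$ satisfies (N1). If $L$ is nef, then (a) holds by Theorem~\ref{0abundance}. If not, the resolution of $X$ is not projective, and (c) holds.

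The class $L$ is effective in case (a), and it is not effective in case (b). It is not effective in case (c) either, because an effective class satisfying (N1) is nef. Finally, each contraction changes the log canonical class by an effective exceptional divisor. So $L$ is effective if and only if $K_X+\Delta$ is.
\end{proof}

\section{Nefness and examples}

\subsection{Formal models}

\begin{prop}\label{model}
Let $L$ be a line bundle on a surface $X$. Suppose that a positive multiple of $L$ extends to a line bundle $\mathcal L$ on a formal model, with non-negative degree on every curve in the special fiber. Then $L$ is nef.
\end{prop}

\begin{proof}
Conditions (N1) and (N2) follow by computing intersection numbers on the special fiber. For (N3), normalize the model, so that its special fiber is reduced and connected. A non-zero section of a positive multiple of $-L$ can be scaled to a section of a power of $\mathcal L^{-1}$ whose reduction is non-zero. On a component where the reduction is not identically zero, it has no zero, because $\mathcal L$ is nef there. By connectedness, the section vanishes nowhere.
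\end{proof}

\begin{proof}[Proof of Corollary~\ref{0kahler}]
Let $Y$ be the minimal resolution. If $Y$ is projective, then (N1) implies nefness. If $H^2(Y,\cO_Y)\neq0$, then $K_Y$ is effective. So $K_X+\Delta$ is effective, and again (N1) implies nefness. By Theorem~\ref{0abundance}, it suffices to show that $H^2(Y,\cO_Y)=0$ forces $Y$ to be projective.

Choose a model $\cY$ of $Y$ over the given model of $X$. An ample line bundle on the special fiber of the latter pulls back to a line bundle of positive square on the special fiber of $\cY$. This bundle is defined modulo some $t\in k$ with $0<|t|<1$. By Frobenius, for each $n$ a $p$-power of it extends to $\cY/t^n$.

The module $H^2(\cY,\cO)$ is finitely generated and torsion, so it is killed by some $t^c$. Since $H^3(\cY,\cO)=0$, the element $t^c$ also kills every $H^2(\cY/t^n,\cO)$. Take $n>2c$ and lift the transition functions to $\cY$. They satisfy the cocycle condition up to factors $1+t^nu$, where $u$ is an additive $2$-cocycle modulo $t^n$. Since $t^cu$ is a coboundary modulo $t^n$, we can change the transition functions by factors congruent to $1$ modulo $t^{n-c}$ so that the cocycle condition holds modulo $t^{2n-2c}$.

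This process converges to a line bundle on $\cY$, whose generic fiber has positive square. By Lemma~\ref{nonproj}(1), $Y$ is projective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{0inoue}]
Since $X$ has no curve, (N1) and (N3) hold trivially for $K_X$. So $K_X$ is semi-ample by Theorem~\ref{0abundance}. A non-zero pluricanonical form cannot vanish anywhere, and hence $K_X$ is torsion.
\end{proof}

\subsection{An example}

\begin{ex}\label{hopf}
Let $X$ be the Hopf surface obtained from $\mathbb A^2\setminus\{0\}$ by dividing by $(x,y)\mapsto(\alpha x,\beta y)$, where $0<|\alpha|,|\beta|<1$. The two axes give disjoint elliptic curves $D_1$ and $D_2$. The bundles $\cO_X(D_i)$ are defined by constant factors of automorphy, so they are infinitely divisible and hence numerically trivial. The invariant form $dx\wedge dy/xy$ shows that $K_X=-D_1-D_2$.

For $\Delta=\delta_1D_1+\delta_2D_2$ with $0\leq\delta_i\leq1$, the class $K_X+\Delta$ therefore satisfies (N1) and (N2). It is semi-ample only if $\delta_1=\delta_2=1$. Thus (N3) cannot be omitted from Theorem~\ref{0abundance}, and case (c) of Theorem~\ref{0mmp} occurs.
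\end{ex}

\begin{thebibliography}{Jouanolou}

\bibitem[Artin]{Artin}
M.~Artin, Some numerical criteria for contractability of curves on algebraic surfaces, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[Bosch]{Bosch}
S.~Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Math. \textbf{2105}, Springer, 2014.

\bibitem[Conrad]{Conrad}
B.~Conrad, Relative ampleness in rigid geometry, Ann. Inst. Fourier \textbf{56} (2006), 1049--1126.

\bibitem[EM]{EM}
M.~Enokizono, N.~Moriyama, Abundance theorem for log surfaces, preprint (2026), arXiv:2609.12478.

\bibitem[Fujino1]{Fujino1}
O.~Fujino, Minimal model theory for log surfaces, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 339--371.

\bibitem[Fujino2]{Fujino2}
O.~Fujino, Minimal model theory for log surfaces in Fujiki's class $\mathcal C$, Nagoya Math. J. \textbf{244} (2021), 256--282.

\bibitem[Fujita]{Fujita}
T.~Fujita, Fractionally logarithmic canonical rings of algebraic surfaces, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1984), 685--696.

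\bibitem[Grauert]{Grauert}
H.~Grauert, \"Uber Modifikationen und exzeptionelle analytische Mengen, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[Inoue]{Inoue}
M.~Inoue, On surfaces of class VII$_0$, Invent. Math. \textbf{24} (1974), 269--310.

\bibitem[Jouanolou]{Jouanolou}
J.-P.~Jouanolou, Hypersurfaces solutions d'une \'equation de Pfaff analytique, Math. Ann. \textbf{232} (1978), 239--245.

\bibitem[Keel]{Keel}
S.~Keel, Basepoint freeness for nef and big line bundles in positive characteristic, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem[Li]{Li}
S.~Li, On rigid varieties with projective reduction, J. Algebraic Geom. \textbf{29} (2020), 669--690.

\bibitem[LLR]{LLR}
Q.~Liu, D.~Lorenzini, M.~Raynaud, N\'eron models, Lie algebras, and reduction of curves of genus one, Invent. Math. \textbf{157} (2004), 455--518.

\bibitem[Ma\c{s}ek]{Masek}
V.~Ma\c{s}ek, Kodaira--Iitaka and numerical dimensions of algebraic surfaces over the algebraic closure of a finite field, Rev. Roumaine Math. Pures Appl. \textbf{38} (1993), 679--685.

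\bibitem[Mitsui1]{M1}
K.~Mitsui, Minimal models of rigid analytic surfaces, Kyoto University preprint (2009).

\bibitem[Mitsui2]{M2}
K.~Mitsui, Criterion for minimality of rigid analytic surfaces, Kyoto University preprint (2009).

\bibitem[Mitsui3]{M3}
K.~Mitsui, Classification of rigid analytic surfaces, Kyoto University preprint (2009).

\bibitem[Moriyama]{Moriyama}
N.~Moriyama, A note on $\Q$-Gorenstein surfaces, preprint (2026), arXiv:2602.00732.

\bibitem[Mumford]{Mumford}
D.~Mumford, Enriques' classification of surfaces in char $p$: I, in \emph{Global Analysis}, Princeton Univ. Press, 1969, 325--339.

\bibitem[Put]{vdP}
M.~van der Put, Serre duality for rigid analytic spaces, Indag. Math. (N.S.) \textbf{3} (1992), 219--235.

\bibitem[Raynaud]{Raynaud}
M.~Raynaud, Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$, in \emph{C.~P.~Ramanujam---a tribute}, Springer, 1978, 273--278.

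\bibitem[Serre]{Serre}
J.-P.~Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, in \emph{Symposium internacional de topolog\'ia algebraica}, Mexico, 1958, 24--53.

\bibitem[Tanaka1]{T1}
H.~Tanaka, Minimal models and abundance for positive characteristic log surfaces, Nagoya Math. J. \textbf{216} (2014), 1--70; arXiv:1201.5699.

\bibitem[Tanaka2]{T2}
H.~Tanaka, Minimal model program for excellent surfaces, Ann. Inst. Fourier \textbf{68} (2018), 345--376.

\bibitem[Tanaka3]{T3}
H.~Tanaka, Abundance theorem for surfaces over imperfect fields, Math. Z. \textbf{295} (2020), 595--622.

\bibitem[Tanaka4]{T4}
H.~Tanaka, Vanishing theorems of Kodaira type for Witt canonical sheaves, Selecta Math. (N.S.) \textbf{28} (2022).

\bibitem[Temkin]{Temkin}
M.~Temkin, On local properties of non-Archimedean analytic spaces, Math. Ann. \textbf{318} (2000), 585--607.

\bibitem[Totaro]{Totaro}
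B.~Totaro, Moving codimension-one subvarieties over finite fields, Amer. J. Math. \textbf{131} (2009), 1815--1833.

\bibitem[Ueno]{Ueno}
K.~Ueno, Compact rigid analytic spaces with special regard to surfaces, in \emph{Algebraic Geometry, Sendai, 1985}, Adv. Stud. Pure Math. \textbf{10} (1987), 765--794.

\end{thebibliography}
\end{document}
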